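\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Learning cyclic dynamical systems by sparse optimization\\ at the optimal sampling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A translation-invariant system in $n$ variables yields $n$ equations for its governing polynomial from each observed state, but these equations are strongly dependent. Schaeffer, Tran, Ward and Zhang proved that basis pursuit recovers an $s$-term polynomial of fixed degree from $K$ random states when $Kn\gtrsim s^2\log n$. We prove that $Kn\gtrsim s\log n$ suffices at any fixed confidence level. We also prove that this rate is necessary for every $s\le n$ when the degree is at least two. With one more logarithmic factor, the same data recover all $s$-term polynomials simultaneously. The main tool is a new bound for suprema of Gaussian chaos, which also improves the known restricted isometry estimates for partial random circulant matrices.
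\end{abstract}

\noindent\textbf{\textit{Keywords---}} Dynamical Systems, Sparsity, Exact Recovery, Cyclic Permutation, Restricted Isometry, Chaos Processes

\section{Introduction}

Sparse regression is a standard way to learn a differential equation from data. One evaluates a large dictionary of candidate functions on the observed states and looks for a few columns that reproduce the observed velocities \cite{BPK}. Since the dictionary is large and experiments are costly, it is important to know how many experiments are needed. In this work, we study this question for systems that are invariant under translation.

In \cite{STW}, the authors showed that an $s$-term polynomial in a Legendre dictionary of size $N$ is recovered with probability $1-\epsilon$ from about $s\log N\log(1/\epsilon)$ independent random states. In \cite{STWZ}, it was observed that for a cyclic system in $n$ variables, each state supplies $n$ rows of the dictionary. The main theorem there \cite[Theorem 3.4]{STWZ} gives recovery in degree $p$ from
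\begin{equation}\label{eq:old}
K\ge 144\,p^6\,9^p\,\frac{s^2\log n}{n}
\end{equation}
states, with failure probability of order $n^{-2p/11}$. The factor $s^2$ comes from a coherence argument. It reappears in the later analysis of $\ell^1-\ell^2$ minimization for the same dictionary \cite{LZH}, and in the related problem of sparse Volterra filters \cite{KG}. Dictionaries generated by mixing processes are treated in \cite{HSTW}, but the shifts of a single state have a different kind of dependence.

More is known in degree one, where the dictionary is a partial random circulant matrix with $m$ rows. For an arbitrary fixed set of rows, the restricted isometry property holds when $m\gtrsim s\log^2s\log^2N$ \cite{KMR}. For randomly chosen rows, $m\gtrsim s\log^2 s\log N$ suffices \cite{HPX}, and the optimal rate is known for uniform recovery when $s\lesssim\sqrt{N/\log N}$ \cite{MRW}. For a single vector and a Rademacher or Steinhaus generator, $m\gtrsim s\log(N/\epsilon)$ suffices \cite{JR}. For independently sampled rows of a flat unitary matrix, the rate $s\log s\log(eN/s)$ was obtained recently in \cite{BIK}. These results concern matrices that are linear in the random generator or have independent rows, and the cyclic polynomial dictionary has neither property.

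\subsection{Contributions of this Work}

We keep the sampling scheme, the dictionary and the optimization problem of \cite{STWZ}. Below, $C$ is an absolute constant. We show that a given $s$-term cyclic system is recovered with probability $1-e^{-\tau}$ when
\[
K\ge C^p\,\frac sn\,\bigl(\sqrt\tau\,\log 2n+\tau\bigr)
\]
(Theorem~\ref{thm:main}). Thus one cyclic state is worth $n$ independent ones, up to a factor depending on $p$. In Section~\ref{sec:lower} we show that, for $p\ge2$ and every $s\le n$, basis pursuit fails on an explicit system when $K$ is below a small multiple of $s\log n/n$. For fixed degree and confidence, the number of states required is therefore of order $\max\{1,s\log n/n\}$. In particular, the largest sparsity that can be handled with one state is of order $n/\log n$, whereas \eqref{eq:old} reaches $\sqrt{n/\log n}$.

We also prove a restricted isometry estimate, and hence uniform recovery, from any fixed set of $m\ge C^ps\log(2m)\log(eN/s)$ rows (Theorems~\ref{thm:rip} and~\ref{thm:uniform}). For $p=1$ and a uniformly distributed generator, this improves the bound of \cite{KMR}.

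The proof reduces the Gram matrix to bilinear forms by a random coloring of the variables. These forms are bounded by a chaos inequality proved in the Appendix. The idea of using one relative entropy budget for all scales is from \cite{BIK}, where the setting is commutative. We carry it out for matrices by the interpolation method of \cite{vH}. The passage to a single vector follows the scheme of \cite{CP}, which combines a weak restricted isometry with an inexact dual certificate.

\section{Problem Statement}

\subsection{The Cyclic Condition}

Consider the system
\begin{equation}\label{eq:ode}
\dot u_j=f(u_j,u_{j+1},\dots,u_{j+n-1}),\qquad j\in\Z_n,
\end{equation}
where $f$ is a polynomial of degree at most $p$, with $p\ge1$. Let $L_0,L_1,\dots$ be the Legendre polynomials, orthonormal for the uniform probability measure on $[-1,1]$, and write $f(u)=\sum_{|\alpha|\le p}c_\alpha\prod_xL_{\alpha_x}(u_x)$. We observe $K$ initial states $(u_{k,j})_{j\in\Z_n}$, $1\le k\le K$, whose entries are independent and uniform on $[-1,1]$. A short burst of the trajectory from each state gives an approximation of the initial velocity. These approximations form a vector $V\in\R^{Kn}$ with $V\approx Ac$, where
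\begin{equation}\label{eq:cyclic}
A_{(k,j),\alpha}=\prod_{x\in\Z_n}L_{\alpha_x}(u_{k,j+x}).
\end{equation}
This is the cyclic Legendre matrix of \cite{STWZ}. It has $m=Kn$ rows and $N=\binom{n+p}{p}$ columns.

\subsection{Restricted and Localized Dictionaries}\label{sec:general}

Our upper bounds hold in a more general setting. Let $\Omega$ be a set of $m$ rows, let $X$ be a finite set of sites, and let $(u_v)$ be finitely many independent uniform variables on $[-1,1]$. Suppose that row $i$ reads site $x$ from the variable $v(i,x)$, and that
\begin{equation}\label{eq:latin}
v(i,x)\ \text{is injective in $x$ for fixed $i$, and injective in $i$ for fixed $x$.}
\end{equation}
Let $\Lambda$ be any set of $N$ multi-indices $\alpha=(\alpha_x)_{x\in X}$ with $|\alpha|\le p$, and put
\begin{equation}\label{eq:A}
A_{i\alpha}=\prod_{x\in X}L_{\alpha_x}(u_{v(i,x)}),\qquad H=\frac1mA^TA-I.
\end{equation}
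The choice $v((k,j),x)=(k,j+x)$ gives \eqref{eq:cyclic}. Condition \eqref{eq:latin} also covers the other constructions of \cite{STWZ}: periodic grids in any dimension, restriction to a block, localized dictionaries, and systems with several components.

\subsection{Notation and Basic Estimates}

The letter $C$ denotes a large absolute constant that may change from line to line, and polynomial factors in $p$ are absorbed into $C^p$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\|\cdot\|_{L^q}$ for moments, and $h_S$ for the vector equal to $h$ on $S$ and to zero elsewhere.

If $\Psi$ is a $\lambda$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{eq:conc}
P(\Psi>\E\Psi+\lambda t)\le e^{-t^2/2},\qquad \|\Psi-\E\Psi\|_{L^q}\le C\lambda\sqrt q
\end{equation}
for $t\ge 0$ and $q\ge1$; see \cite[Chapter 8]{FR}. The same holds for Lipschitz functions of $u$, because a uniform variable on $[-1,1]$ is the image of a Gaussian one under a $1$-Lipschitz map. Set $\kappa=p^23^{p/2}$.

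\begin{lemma}\label{lem:lip}
Let $\tilde A$ be obtained from $A$ by setting a fixed (possibly empty) set of entries to zero. For every $h\in\R^\Lambda$, we have $\E\|\tilde Ah\|_2^2\le m\|h\|_2^2$, and the map $u\mapsto\tilde Ah$ is $\kappa\|h\|_1$-Lipschitz. Moreover, $\|H_{\alpha\beta}\|_{L^q}\le C^p\sqrt{q/m}$ for all $\alpha,\beta$ and $q\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:latin}, the entries in a row of $A$ are orthonormal. This gives the first claim and $\E H=0$. On $[-1,1]$ we have $|L_k|\le\sqrt{2k+1}\le3^{k/2}$ and $|L_k'|\le k^23^{k/2}$. The Jacobian of column $\alpha$ is a sum, over $x\in\supp\alpha$, of matrices with entries bounded by $\alpha_x^23^{p/2}$. By \eqref{eq:latin}, each of these has at most one nonzero entry in every row and column. So the Jacobian has norm at most $\kappa$, which gives the second claim. Finally, the columns have norm at most $3^{p/2}\sqrt m$. Hence $H_{\alpha\beta}$ is $2\kappa3^{p/2}/\sqrt m$-Lipschitz, and \eqref{eq:conc} applies.
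\end{proof}

\section{Sparse Optimization and Recovery Guarantee}

Given $V$ with $\|V-Ac\|_2\le\sigma$, let $c^\#$ be any minimizer of the Legendre basis pursuit problem
\begin{equation}\label{eq:lbp}
\min_{c'}\ \|c'\|_1\quad\text{subject to}\quad\|Ac'-V\|_2\le\sigma.\tag{L-BP$_\sigma$}
\end{equation}
The error $h=c^\#-c$ satisfies $\|Ah\|_2\le2\sigma$ and $\|c+h\|_1\le\|c\|_1$. Until Theorem~\ref{thm:main}, $A$ is any matrix of the form \eqref{eq:A}.

\subsection{Decoupling the Dictionary}

Call a pair $(\alpha,\beta)$ \emph{nested} if one of $\supp\alpha$, $\supp\beta$ contains the other, and \emph{crossing} otherwise. Split $H=H^{\rm nest}+H^{\rm cr}$ accordingly. Nested pairs are rare:
\begin{equation}\label{eq:few}
\#\{\alpha:\supp\alpha\subseteq\supp\beta\}\le\tbinom{2p}{p}\le4^p\qquad\text{for every }\beta.
\end{equation}

To treat the crossing pairs, color each variable independently red with probability $\theta$, blue with probability $\theta$, and white otherwise. Let $\E_\theta$ be the average over colorings. Define $A^\red$ by keeping the entry $A_{i\alpha}$ if exactly one of the variables $v(i,x)$, $x\in\supp\alpha$, is red and the others are white, and setting it to zero otherwise. Define $A^\blue$ in the same way. Let $D_a$ be the coordinate projection onto $\{\alpha:|\supp\alpha|=a\}$.

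\begin{lemma}\label{lem:dec}
There are finitely supported signed measures $\nu_{ab}$ on $[\frac14,\frac12]$, of total variation at most $C^p$, such that
\begin{equation}\label{eq:dec}
H^{\rm cr}=\frac1m\sum_{a,b=1}^p\int\E_\theta\bigl[D_a(A^\red)^TA^\blue D_b\bigr]\,d\nu_{ab}(\theta).
\end{equation}
Moreover, fix a coloring and let $\xi^k=(L_k(u_v))_{v\ \red}$. There are matrices $W^k_\alpha$, depending only on the white variables, such that $B_h^k=\sum_\alpha h_\alpha W_\alpha^k$ satisfies
\begin{equation}\label{eq:lin}
A^\red h=\sum_{k=1}^pB^k_h\xi^k,\qquad\|W_\alpha^k\|\le\kappa,\qquad\|B_h^k\|_F^2\le\E\bigl[\|Ah\|_2^2\,\big|\,\text{\rm white variables}\bigr].
\end{equation}
The same holds for $A^\blue$.
\end{lemma}

\begin{proof}
Let the supports of $\alpha$ and $\beta$ have sizes $a$ and $b$, and let their union have size $d$. For $A_{i\alpha}$ to be kept in $A^\red$ and $A_{i\beta}$ to be kept in $A^\blue$, the red site must lie outside $\supp\beta$ and the blue site outside $\supp\alpha$. This is impossible for nested pairs. For crossing pairs, it has probability $(d-a)(d-b)\theta^2(1-2\theta)^{d-2}$. So it suffices to arrange that
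\[
\int\theta^2(1-2\theta)^{d-2}\,d\nu_{ab}(\theta)=\frac1{(d-a)(d-b)}\qquad\text{for }\max(a,b)<d\le a+b.
\]
Let $\mathcal L$ be the linear functional on polynomials of degree at most $2p$ that sends $z^{d-2}$ to the right-hand side for these $d$, and sends the other powers of $z$ to zero. Let $\ell_0,\dots,\ell_{2p}$ be the Lagrange polynomials for the nodes $z_j=j/(4p)$. Give the point $\theta_j=(1-z_j)/2$ the mass $\theta_j^{-2}\mathcal L(\ell_j)$. The required identities follow from Lagrange interpolation. Since $|\mathcal L(z^k)|\le1$ for every $k$,
\[
\sum_j|\mathcal L(\ell_j)|\le\sum_j\prod_{l\ne j}\frac{1+z_l}{|z_j-z_l|}\le\sum_j\frac{(6p)^{2p}}{j!\,(2p-j)!}\le(6e)^{2p}.
\]
This proves \eqref{eq:dec}.

Each nonzero entry of $A^\red$ is $L_k(u_v)$, for a red $v$ and some $k\ge1$, times a product of white factors. Place this product in position $(i,v)$ of $W^k_\alpha$. By \eqref{eq:latin}, $W_\alpha^k$ is a sum of at most $p$ matrices, each with at most one nonzero entry in every row and column, so $\|W_\alpha^k\|\le p3^{p/2}$. By orthonormality, $(B_h^k)_{iv}$ is the conditional expectation of $(Ah)_iL_k(u_v)$ given the white variables. Bessel's inequality gives the last bound in \eqref{eq:lin}.
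\end{proof}

\subsection{A Restricted Isometry Estimate}

The next theorem allows arbitrary coefficients on a fixed set $S$. This part of the vector costs only one logarithm.

\begin{theorem}\label{thm:rip}
Fix $S\subseteq\Lambda$ with $|S|=s\ge0$. Let $0<r\le N$ and $0<\delta\le\frac12$, and put $\bar r=\max(r,1)$ and
\[
R=s\log(2mN)+r\log(eN/\bar r)\log(2m).
\]
If $m\ge C^p\delta^{-4}R$, then with probability at least $1-\exp\bigl(-\delta^2m/(C^p(s+r))\bigr)$,
\[
(1-\delta)\sqrt m\,\|h\|_2\le\|Ah\|_2\le(1+\delta)\sqrt m\,\|h\|_2\qquad\text{whenever }\|h_{S^c}\|_1\le\sqrt r\,\|h\|_2 .
\]
\end{theorem}

\begin{proof}
Let $T=\{h:\|h\|_2\le1,\ \|h_{S^c}\|_1\le\sqrt r\}$ and $\Theta=\E\sup_{h\in T}|h^THh|$, which is finite. The set $T$ is stable under coordinate projections, and $\|h\|_1\le\sqrt{2(s+r)}$ on $T$. The hypothesis gives $\bar r\le m$, and hence $(s+r)\log(2N)\le CR$.

\emph{Nested pairs.} By \eqref{eq:few} and the Cauchy--Schwarz inequality,
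\[
|h^TH^{\rm nest}h|\le2^{p+1}\|h\|_1\|h\|_2\max_{\alpha,\beta}|H_{\alpha\beta}|.
\]
Lemma~\ref{lem:lip} with $q=2\log(2N)$ gives $\E\max|H_{\alpha\beta}|\le C^p\sqrt{\log(2N)/m}$. So the nested pairs contribute at most $C^p\sqrt{R/m}$ to $\Theta$.

\emph{Crossing pairs.} Fix a coloring and the white variables, and use primes for the blue objects. By Lemma~\ref{lem:dec}, we must bound
\begin{equation}\label{eq:bil}
\E\sup_{h,h'\in T}\bigl|\langle B^k_h\xi^k,\,B'^{\,l}_{h'}\xi'^{\,l}\rangle\bigr|,\qquad1\le k,l\le p.
\end{equation}
The coordinates of $\xi^k$ and $\xi'^{\,l}$ are independent, centered and bounded by $3^{p/2}$. Each is therefore dominated in the convex order by $3^{p/2}\sqrt{\pi/2}$ times a standard Gaussian variable. The supremum is convex in each of the two vectors, so we may replace them by independent standard Gaussian vectors at the cost of a factor $C^p$. We then split $h=h_S+h_{S^c}$, and likewise $h'$, to obtain four terms.

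We claim that the resulting sets of matrices have complexity at most $\Gamma=C^p(s+r\log(eN/\bar r))$, in the sense of the Appendix. Let $J\subseteq\Lambda$ and $0<t\le|J|$, and let $h$ be supported in $J$ with $\|h\|_2\le1$ and $\|h\|_1\le\sqrt t$. Then $B_h^k$ is the mean of the $2|J|$ matrices $\pm\sqrt t\,W_\alpha^k$, $\alpha\in J$, under the probability vector
\[
\mu(\pm,\alpha)=\frac{\max(\pm h_\alpha,0)}{\sqrt t}+\frac{1-\|h\|_1/\sqrt t}{2|J|}.
\]
We have $\|\mu\|_2\le\min(1,2/\sqrt t)$. By Jensen's inequality, the relative entropy of $\mu$ with respect to the uniform vector is at most $\log(2|J|\,\|\mu\|_2^2)\le\log(8|J|/\max(t,1))$. The claim follows by taking $(J,t)=(S,s)$ if $s\ge1$, and $(J,t)=(\Lambda,r)$.

By \eqref{eq:lin}, all of these matrices have Frobenius norm at most $F$, where $F^2$ is the conditional expectation of $\sup_{h\in T}\|Ah\|_2^2$ given the white variables. Theorem~\ref{thm:chaos} therefore bounds \eqref{eq:bil} by $C^p(\varepsilon F^2+\varepsilon^{-3}R)$ for every $0<\varepsilon\le1$. Since $\E F^2\le m(1+\Theta)$, averaging in \eqref{eq:dec} and adding the nested part gives
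\[
\Theta\le C_0^p\Bigl(\varepsilon(1+\Theta)+\varepsilon^{-3}R/m+\sqrt{R/m}\Bigr)
\]
with an absolute constant $C_0\ge1$. Taking $\varepsilon=\delta/(8C_0^p)$ and using the hypothesis, we obtain $\Theta\le\delta/2$.

\emph{Probability bound.} The supremum of $\bigl|\|Ah\|_2/\sqrt m-1\bigr|$ over unit vectors $h\in T$ has mean at most $\Theta$. By Lemma~\ref{lem:lip}, it is a $\kappa\sqrt{2(s+r)/m}$-Lipschitz function of $u$. Now apply \eqref{eq:conc}.
\end{proof}

On the event of Theorem~\ref{thm:rip} with $\delta=\frac12$, we may distinguish whether or not $\|h_{S^c}\|_1\le\sqrt r\|h\|_2$. This gives
\begin{equation}\label{eq:nsp}
\|h\|_2\le\frac{2\|Ah\|_2}{\sqrt m}+\frac{\|h_{S^c}\|_1}{\sqrt r}\qquad\text{for all }h\in\R^\Lambda.
\end{equation}

\subsection{Recovery Guarantee and Error Bounds}

For $c\in\R^\Lambda$ and $1\le s\le N$, let $S$ index $s$ largest entries of $c$ in magnitude, and put
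\[
\mathcal E=\frac{\sigma}{\sqrt m}+\frac{\|c_{S^c}\|_1}{\sqrt s}.
\]

\begin{theorem}[Uniform recovery]\label{thm:uniform}
If $m\ge C^ps\log(2m)\log(eN/s)$, then with probability at least $1-\exp(-m/(C^ps))$ the following holds for all $c$, $\sigma$ and $V$ with $\|V-Ac\|_2\le\sigma$:
\[
\|c-c^\#\|_2\le8\,\mathcal E,\qquad\|c-c^\#\|_1\le16\sqrt s\,\mathcal E.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rip} with the empty set, $\delta=\frac12$ and $r=\min(16s,N)$. If $r=N$, its conclusion covers every vector. In either case, $h=c^\#-c$ satisfies $\|h\|_2\le4\sigma/\sqrt m+\|h\|_1/(4\sqrt s)$. From $\|c+h\|_1\le\|c\|_1$ we get $\|h\|_1\le2\sqrt s\|h\|_2+2\|c_{S^c}\|_1$. The two inequalities give the result.
\end{proof}

To save a logarithm for a fixed $c$, we use $A\zeta/m$ as a dual certificate, where $\zeta=\operatorname{sgn}(c_S)$. The entries of $H\zeta$ outside $S$ need not be small. For example, if $f$ is a sum of $s$ linear terms, the entry at the constant column of \eqref{eq:cyclic} is of order $s/\sqrt m$. The next lemma separates out such entries.

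\begin{lemma}\label{lem:cert}
Let $\zeta\in\{0,\pm1\}^\Lambda$ be fixed and supported in $S$, where $|S|=s$. Then $H\zeta=w+w'$, where for $2\le q\le m/s$,
\[
\max_\alpha\|w_\alpha\|_{L^q}\le C^p\sqrt{qs/m},\qquad\bigl\|\,\|w_S\|_2+\|w'\|_2\,\bigr\|_{L^q}\le C^ps\sqrt{q/m}.
\]
\end{lemma}

\begin{proof}
Let $w'_\alpha$ be the sum of $H_{\alpha\beta}\zeta_\beta$ over all $\beta$ with $\supp\alpha\subsetneq\supp\beta$. By \eqref{eq:few}, at most $4^ps$ entries of $H$ occur in $w'$. Since $\|w'\|_2\le\|w'\|_1$, Lemma~\ref{lem:lip} gives the bound for $w'$.

The remainder $w_\alpha$ is $(H^{\rm cr}\zeta)_\alpha$ plus at most $4^p$ terms $\pm H_{\alpha\beta}$, and Lemma~\ref{lem:lip} bounds the latter. For the former, fix a coloring and let $y=A^\blue D_b\zeta$, which does not depend on the red variables. By Lemma~\ref{lem:lip} and \eqref{eq:conc},
\[
\bigl\|\,\|y\|_2\bigr\|_{L^q}\le\sqrt{ms}+C\kappa s\sqrt q\le C^p\sqrt{ms}.
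\]
By \eqref{eq:lin}, $((A^\red)^Ty)_\alpha=\sum_k\langle\xi^k,(W_\alpha^k)^Ty\rangle$. Hoeffding's inequality in the red variables shows that its conditional $L^q$ norm is at most $C^p\sqrt q\|y\|_2$. Together with \eqref{eq:dec} and Minkowski's inequality, this gives the bound for $w_\alpha$. Finally, $\|\,\|w_S\|_2\|_{L^q}^2\le\sum_{\alpha\in S}\|w_\alpha\|_{L^q}^2$ because $q\ge2$.
\end{proof}

\begin{theorem}[Recovery of a fixed vector]\label{thm:fixed}
Fix $c\in\R^\Lambda$, $1\le s\le N$ and $\tau\ge1$. If
\begin{equation}\label{eq:rate}
m\ge C^ps\bigl(\sqrt\tau\,\log 2N+\tau\bigr),
\end{equation}
then with probability at least $1-e^{-\tau}$ the following holds for all $\sigma$ and $V$ with $\|V-Ac\|_2\le\sigma$:
\[
\|c-c^\#\|_2\le12\sqrt{\log 2m}\;\mathcal E,\qquad\|c-c^\#\|_1\le20\sqrt{s\log 2m}\;\mathcal E.
\]
\end{theorem}

\begin{proof}
Let $\rho=m/s$, so that $\log2m\le\log2N+\log\rho$. Choose a large absolute constant $C_1$, and then take the constant in \eqref{eq:rate} much larger. Put
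\[
r=\min\Bigl\{s,\ \frac{m}{C_1^p\log(2m)\log(2N)}\Bigr\}.
\]
Then $s/\log(2m)\le r\le s$, and the hypothesis of Theorem~\ref{thm:rip} holds for $S$, $r$ and $\delta=\frac12$. Let $\zeta=\operatorname{sgn}(c_S)$. Outside an event of probability $e^{-\tau}/3$, we have \eqref{eq:nsp} and $\|A\zeta\|_2\le\frac32\sqrt{ms}$.

Next apply Lemma~\ref{lem:cert} and the inequality $P(|Y|>e\|Y\|_{L^q})\le e^{-q}$. Use $q=\tau+\log3N$ for each $w_\alpha$, and $q=\tau+\log3$ for the second estimate. Outside an event of probability $2e^{-\tau}/3$,
\begin{equation}\label{eq:w}
\|w\|_\infty\le\tfrac14,\qquad\|w_S\|_2+\|w'\|_2\le C_2^p\sqrt{s\tau/\rho}\le\tfrac14\sqrt r,
\end{equation}
where $C_2$ is absolute. The last inequality requires $\tau/\rho$ and $\tau\log(2m)\log(2N)/\rho^2$ to be small. Both follow from \eqref{eq:rate}: since $\tau\le\rho$ and $\log\rho\le\sqrt\rho$,
\[
\tau\log(2m)\log(2N)\le(\sqrt\tau\log2N)^2+(\sqrt\tau\log2N)\sqrt\tau\log\rho\le2\rho^2/C^p.
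\]

Let $h=c^\#-c$. The inequality $\|c+h\|_1\le\|c\|_1$ gives $\|h_{S^c}\|_1\le2\|c_{S^c}\|_1-\langle\zeta,h\rangle$. Since $\zeta=A^TA\zeta/m-w-w'$, the estimates \eqref{eq:w} and \eqref{eq:nsp} give
\[
-\langle\zeta,h\rangle\le3\sigma\sqrt{s/m}+\tfrac14\|h_{S^c}\|_1+\tfrac14\sqrt r\,\|h\|_2\le4\sigma\sqrt{s/m}+\tfrac12\|h_{S^c}\|_1.
\]
Hence $\|h_{S^c}\|_1\le8\sqrt s\,\mathcal E$. The $\ell^2$ bound now follows from \eqref{eq:nsp} and $r\ge s/\log(2m)$. The $\ell^1$ bound follows from $\|h\|_1\le\sqrt s\|h\|_2+\|h_{S^c}\|_1$.
\end{proof}

We can now state the result for the dynamical system.

\begin{theorem}\label{thm:main}
Let $f$ in \eqref{eq:ode} have degree at most $p$ and at most $s$ nonzero Legendre coefficients, where $1\le s\le N$. Let $A$ be the matrix \eqref{eq:cyclic}. Suppose that the errors in the $K$ velocity vectors have mean squared Euclidean norm at most $\eta^2$, and set $\sigma=\sqrt K\eta$.
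\begin{enumerate}
\item[(a)] If $\tau\ge1$ and $K\ge C^p\,\frac sn\,(\sqrt\tau\log2n+\tau)$, then with probability at least $1-e^{-\tau}$,
\[
\|c-c^\#\|_2\le12\,\eta\sqrt{\frac{\log(2Kn)}n},\qquad\|c-c^\#\|_1\le20\,\eta\sqrt{\frac{s\log(2Kn)}n}.
\]
\item[(b)] If $K\ge C^p\,\frac sn\log^2(2n)$, then with probability at least $1-e^{-\log^2(2n)}$, simultaneously for all such $f$,
\[
\|c-c^\#\|_2\le8\eta/\sqrt n,\qquad\|c-c^\#\|_1\le16\,\eta\sqrt{s/n}.
\]
\end{enumerate}
In both cases, if $\eta=0$ then $c$ is the unique solution of \eqref{eq:lbp}.
\end{theorem}

\begin{proof}
Here $m=Kn$, $\mathcal E=\eta/\sqrt n$ and $N\le(n+1)^p$, so $\log(eN)\le3p\log2n$. Part (a) is Theorem~\ref{thm:fixed}. For part (b), let $\rho=m/s\ge C^p\log^2(2n)$. Then
\[
\log(2m)\log(eN/s)\le(3p\log2n+\sqrt\rho)\,3p\log2n\le18p^2\,C^{-p/2}\rho,
\]
so Theorem~\ref{thm:uniform} applies when $C$ is large.
\end{proof}

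As in \cite[Proposition 3.5]{STWZ}, the error bounds identify the active terms. If every nonzero $|c_\alpha|$ exceeds twice the $\ell^2$ bound, then the $|\supp c|$ largest entries of $c^\#$ lie exactly on $\supp c$.

\section{Optimality of the Sampling Rate}\label{sec:lower}

Uniform recovery by basis pursuit requires on the order of $s\log(N/s)$ rows for any matrix \cite[Chapter 10]{FR}. That fact says nothing about a single vector, so Theorem~\ref{thm:main}(a) needs its own converse.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_0>0$ and $n_0$ such that the following holds. Let $p\ge2$, $n\ge n_0$, $1\le s\le n$ and
\[
Kn\le c_0\,s\log n.
\]
Let $A$ be the matrix \eqref{eq:cyclic}, and let $c$ be the coefficient vector of $f(u)=\sum_{x=0}^{s-1}L_1(u_x)$. Then with probability at least $1-n^{-c_0}$, there is a vector $c'$ with $Ac'=Ac$ and $\|c'\|_1\le\frac34\|c\|_1$.
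\end{theorem}

The proof shows that the low frequencies of $Ac$ can be reproduced more cheaply by quadratic terms. This is a form of the quotient property of random matrices \cite{Woj}. We use the following cumulant bound \cite[Chapter 9]{FMN}. Suppose that $Y$ is a sum of $M$ variables bounded by $b$, with a dependency graph of maximal degree at most $D$. Then the $j$th cumulant of $Y$ is at most
\begin{equation}\label{eq:cum}
2^{j-1}j^{j-2}M(D+1)^{j-1}b^j
\end{equation}
in absolute value.

\begin{proof}
\emph{Step 1: Reduction to low frequencies.} Let $Q=\lceil64n/s\rceil$. Let $E\subset\R^{Kn}$ consist of the vectors whose $K$ blocks are trigonometric polynomials on $\Z_n$ with frequencies in $(-Q,Q)$. Let $\Pi$ be the orthogonal projection onto $E$. For small $c_0$,
\[
d=\dim E=K(2Q-1)\le129c_0\log n\le\log n.
\]
Let $\phi$ be the indicator of $\{0,\dots,s-1\}\subseteq\Z_n$, and let $\psi$ be its convolution with the Fej\'er kernel $\frac1{nQ}|\sum_{j=0}^{Q-1}e^{2\pi ijx/n}|^2$. This kernel is a probability vector, and it is at most $n/(4Qx^2)$ for $0<|x|\le n/2$. Its mass on $|x|>s/8$ is therefore at most $8n/(Qs)\le\frac18$. Shifting $\phi$ by $x$ changes it by at most $2\min(|x|,s)$ in $\ell^1$. Hence $\|\phi-\psi\|_1\le s/2$, and also $\|\psi\|_1=s$.

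Let $\mathcal T=\{t\in\Z:1\le t<n/2\}$, and consider the columns
\[
\omega^0_{k,j}=L_1(u_{k,j}),\qquad\omega^t_{k,j}=L_1(u_{k,j})L_1(u_{k,j+t}),\quad t\in\mathcal T.
\]
All of their entries together form an orthonormal family. Suppose that
\begin{equation}\label{eq:hull}
\Pi\omega^0=\sum_{t\in\mathcal T}\gamma_t\,\Pi\omega^t\qquad\text{with}\quad\sum_t|\gamma_t|\le\tfrac14.
\end{equation}
Let $c'$ be the coefficient vector of
\[
\sum_x(\phi-\psi)(x)L_1(u_x)+\sum_t\gamma_t\sum_x\psi(x)L_1(u_x)L_1(u_{x+t}).
\]
The operator $(T_\psi y)_{k,j}=\sum_x\psi(x)y_{k,j+x}$ satisfies $T_\psi=T_\psi\Pi$. Thus $Ac'-Ac=T_\psi(\sum_t\gamma_t\omega^t-\omega^0)=0$, while $\|c'\|_1\le s/2+s/4$. It remains to prove \eqref{eq:hull}.

\emph{Step 2: One direction.} Let $\lambda=\sqrt{(\log n)/2}$. Fix a unit vector $y\in E$, so that $\|y\|_\infty\le\sqrt{d/n}$. The variables $Y_t=\langle y,\omega^t\rangle$, $t\in\mathcal T$, are centered and orthonormal. Let $Y$ be either $Y_t$ or $Y_t+Y_{t'}$. Then $Y$ is a sum of at most $2Kn$ terms bounded by $b=3\sqrt{d/n}$, and each term shares a variable with at most six others. Summing the cumulant series with \eqref{eq:cum}, and using $K\le d\le\log n$, we obtain
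\[
\log\E e^{\lambda Y}=\tfrac12\lambda^2\operatorname{Var}Y+O\bigl(Kn(\lambda b)^3\bigr)=\tfrac12\lambda^2\operatorname{Var}Y+O(n^{-1/3}).
\]
Therefore $Z=|\mathcal T|^{-1}\sum_te^{\lambda Y_t-\lambda^2/2}$ satisfies
\[
\E Z=1+O(n^{-1/3}),\qquad\E Z^2=1+O(n^{-1/3})+O(e^{\lambda^2}/n)=1+O(n^{-1/3}).
\]
By Chebyshev's inequality, $Z\ge\frac12$ except with probability $O(n^{-1/3})$. For large $n$, this implies $\max_tY_t\ge\lambda/3$.

\emph{Step 3: All directions.} Each $\|\Pi\omega^t\|_2$, including $t=0$, has mean at most $\sqrt d$. It is $12$-Lipschitz by Lemma~\ref{lem:lip} in degree two. By \eqref{eq:conc}, if $c_0$ is small, then except with probability $n^{-1}+n^{-c_1}$ for an absolute $c_1>0$,
\[
\max_{t\in\mathcal T}\|\Pi\omega^t\|_2\le36\lambda,\qquad\|\Pi\omega^0\|_2\le\lambda/24.
\]
Apply Step 2 on a $\frac1{216}$-net of the unit sphere of $E$. Such a net can be chosen with at most $433^d\le n^{1/6}$ points when $c_0$ is small. Except with a further probability $O(n^{-1/6})$, we get $\max_t|\langle y,\Pi\omega^t\rangle|\ge\lambda/6$ for every unit $y\in E$. By duality, the convex hull of the vectors $\pm\Pi\omega^t$, $t\in\mathcal T$, contains the ball of radius $\lambda/6$ in $E$. This gives \eqref{eq:hull}. Decreasing $c_0$ if necessary gives the stated probability.
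\end{proof}

\section{Conclusion and Future Directions}

For fixed degree $p\ge2$, fixed confidence and $s\le n$, basis pursuit needs on the order of $\max\{1,s\log n/n\}$ random states to learn an $s$-term cyclic system, and this many suffice. The upper bound also holds for $s>n$ and for the restricted, localized and multi-component dictionaries of Section~\ref{sec:general}.

Several questions remain open. The uniform guarantee exceeds the general lower bound by a factor $\log m$, and we do not know how much of this factor is needed. In Theorem~\ref{thm:main}(a), a failure probability of $1/n$ costs an extra factor $\sqrt{\log n}$, which we expect to be unnecessary. Our lower bound for a fixed system does not cover $s>n$. Finally, we have not optimized the base of the factor $C^p$, so \eqref{eq:old} may be numerically smaller when $s$ is small.

\appendix
\section*{Appendix}
\setcounter{section}{1}
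\setcounter{theorem}{0}

Write $\KL(\mu\|\pi)=\sum_j\mu_j\log(\mu_j/\pi_j)$ for the relative entropy of probability vectors. We say that a set $\mathcal B$ of matrices with $m$ rows has \emph{complexity at most} $\Gamma$ if the following holds. There are numbers $\lambda>0$ and $a\ge1$ with $\lambda^2a\le\Gamma$, finitely many matrices $W_j$ with $\|W_j\|\le\lambda$, and a positive probability vector $\pi$, such that every $B\in\mathcal B$ equals $\sum_j\mu_jW_j$ for a probability vector $\mu$ with $\KL(\mu\|\pi)\le a$.

\begin{theorem}\label{thm:chaos}
Let $\mathcal B$ and $\mathcal B'$ have complexity at most $\Gamma$, and let all of their elements have Frobenius norm at most $F$. If $g,g'$ are independent standard Gaussian vectors and $0<\varepsilon\le1$, then
\[
\E\sup_{B\in\mathcal B,\,B'\in\mathcal B'}|\langle Bg,B'g'\rangle|\le C\bigl(\varepsilon F^2+\varepsilon^{-3}\,\Gamma\log 2m\bigr).
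\]
\end{theorem}

The chaos bound of \cite{KMR} adds up operator-norm approximation errors over all scales. We use the sum of their squares instead, as in Talagrand's ellipsoid theorem \cite{Tal}. The next lemma bounds this sum with no loss in the number of scales.

\begin{lemma}\label{lem:nets}
If $\mathcal B$ has complexity at most $\Gamma$, then there are sets $\mathcal Z_0,\mathcal Z_1,\dots$ of matrices of norm at most $\sqrt\Gamma$, with $|\mathcal Z_k|\le e^{C2^k}$, such that
\[
\sum_{k\ge0}2^k\min_{Z\in\mathcal Z_k}\|B-Z\|^2\le C\,\Gamma\log2m\qquad\text{for every }B\in\mathcal B.
\]
\end{lemma}

\begin{proof}
For a coefficient vector $z$, write $\|z\|=\|\sum_jz_jW_j\|$. Put $\Delta=\lambda^2\log2m$.

\emph{Step 1: One scale.} We claim that for every probability vector $\nu^*$ and every $k\ge0$, there is a set $\mathcal N_k(\nu^*)$ of at most $e^{C2^k}$ probability vectors such that, for every probability vector $\nu$,
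\begin{equation}\label{eq:onescale}
\min_{z\in\mathcal N_k(\nu^*)}\|\nu-z\|^2\le C_3\,\Delta\,2^{-k}\bigl(\KL(\nu\|\nu^*)+2^{-k}\bigr),
\end{equation}
where $C_3\ge1$ is absolute.

We use Maurey's empirical method. For $q\ge2$ and independent random signs, the Schatten norms satisfy $\E\|\sum_l\pm U_l\|_{S_q}\le C\sqrt q\,(\sum_l\|U_l\|_{S_q}^2)^{1/2}$ \cite{TJ}. Take $q=2+\log m$, so that $\|W_j\|_{S_q}\le e\lambda$. Let $\hat\nu$ be the empirical distribution of $L$ independent draws from $\nu$. By symmetrization and Markov's inequality, the event $\{\|\hat\nu-\nu\|\le\rho_L\}$ has probability at least $\frac12$, where $\rho_L=C\sqrt{\Delta/L}$.

For probability measures $P_1,P_2$ and an event $G$, the data processing inequality gives $P_1(G)\log(1/P_2(G))\le\KL(P_1\|P_2)+\log2$. So if $L\cdot\KL(\nu\|\nu^*)\le2^k$, the same event has probability at least $\frac14\exp(-2^{k+1})$ when the draws come from $\nu^*$. Two such events are disjoint if their centers are more than $2\rho_L$ apart. Hence $\{\nu:L\cdot\KL(\nu\|\nu^*)\le2^k\}$ has a $2\rho_L$-net with at most $4\exp(2^{k+1})$ points.

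Let $\mathcal N_k(\nu^*)$ consist of $\nu^*$ and these nets for $1\le L\le4^k$. Given $\nu$, put $b=\KL(\nu\|\nu^*)+2^{-k}$. If $b\le2^k$, use the net with $L=\lfloor2^k/b\rfloor$. Otherwise use $\|\nu-\nu^*\|\le2\lambda$. This proves \eqref{eq:onescale}.

\emph{Step 2: Interpolation.} For $k\ge-2$, let $t_k=2^k/(12C_3\Delta)$ and
\[
\Phi_k(z)=\min_\nu\bigl\{\KL(\nu\|\pi)+t_k\|z-\nu\|^2\bigr\},
\]
where the minimum is over probability vectors. Fix a minimizer $\nu_k(z)$. For every $\nu$,
\begin{equation}\label{eq:three}
\KL(\nu\|\nu_k(z))\le\KL(\nu\|\pi)+t_k\|z-\nu\|^2-\Phi_k(z).
\end{equation}
To see this, write $\nu^*=\nu_k(z)$ and $\nu_\theta=(1-\theta)\nu^*+\theta\nu$. Then
\[
\KL(\nu_\theta\|\pi)=(1-\theta)\KL(\nu^*\|\pi)+\theta\KL(\nu\|\pi)-(1-\theta)\KL(\nu^*\|\nu_\theta)-\theta\KL(\nu\|\nu_\theta).
\]
Use the minimality of $\nu^*$ and the convexity of $\|z-\cdot\|^2$, drop the term $\KL(\nu^*\|\nu_\theta)$, divide by $\theta$, and let $\theta\to0$.

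Define $\mathcal Z_{-1}=\{\pi\}$ and $\mathcal Z_k=\bigcup_{z\in\mathcal Z_{k-1}}\mathcal N_k(\nu_{k-1}(z))$. Then $|\mathcal Z_k|\le e^{C2^k}$. Fix $\mu$ with $\KL(\mu\|\pi)\le a$, and abbreviate $\Phi_k=\Phi_k(\mu)$ and $\nu_k=\nu_k(\mu)$. The numbers $\Phi_k$ are nondecreasing and lie in $[0,a]$. Testing $\Phi_{k-1}$ with $\nu_k$ gives
\begin{equation}\label{eq:incr}
t_{k-1}\|\mu-\nu_k\|^2\le\Phi_k-\Phi_{k-1}.
\end{equation}

Let $z_{-1}=\pi$. Given $z_{k-1}$, let $\nu^*=\nu_{k-1}(z_{k-1})$, and let $z_k$ be a point of $\mathcal N_k(\nu^*)$ closest to $\nu_k$. Put $x_k=t_k\|\mu-z_k\|^2$. The triangle inequality and $(x+y)^2\le2x^2+2y^2$ give
\[
\KL(\nu_k\|\pi)+t_{k-1}\|z_{k-1}-\nu_k\|^2\le\Phi_k+2x_{k-1},\qquad\Phi_{k-2}\le\Phi_{k-1}(z_{k-1})+x_{k-1}.
\]
So \eqref{eq:three} yields $\KL(\nu_k\|\nu^*)\le\Phi_k-\Phi_{k-2}+3x_{k-1}$. By \eqref{eq:onescale} and \eqref{eq:incr},
\[
x_k\le2t_k\|\mu-\nu_k\|^2+2t_k\|\nu_k-z_k\|^2\le4(\Phi_k-\Phi_{k-1})+\tfrac16\bigl(\Phi_k-\Phi_{k-2}+2^{-k}\bigr)+\tfrac12x_{k-1}.
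\]
Sum this over $0\le k\le k'$, absorb the last term, and let $k'\to\infty$. Since $x_{-1}\le C$ and $a\ge1$, we get $\sum_kx_k\le Ca$. That is, $\sum_k2^k\|\mu-z_k\|^2\le C\Delta a$. It remains to identify each $z\in\mathcal Z_k$ with the matrix $\sum_jz_jW_j$, whose norm is at most $\lambda\le\sqrt\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
We first record a bound for linear forms. Let $y$ be a unit vector, and let $G_j=\langle y,W_jg\rangle$, which is Gaussian with variance at most $\lambda^2$. By Jensen's inequality and the variational formula for relative entropy,
\[
\frac{(\sum_j\mu_jG_j)^2}{4\lambda^2}\le\KL(\mu\|\pi)+\log\sum_j\pi_je^{G_j^2/(4\lambda^2)}.
\]
The last term has mean at most $\log\sqrt2$. Hence
\begin{equation}\label{eq:width}
\E\sup_{B\in\mathcal B}|\langle y,Bg\rangle|\le3\sqrt\Gamma.
\end{equation}

\emph{Step 1: An orthogonal decomposition.} Let $M_k=2^k\lceil\varepsilon^{-2}\rceil$, and let $k_*$ be the first index $k\ge0$ with $M_k\ge m$. All sums below run over $0\le k\le k_*$, so they have at most $C\log2m$ terms. Apply Lemma~\ref{lem:nets} to $\mathcal B$ and $\mathcal B'$. For each matrix in the resulting sets, fix an orthonormal basis of $\R^m$ consisting of left singular vectors, ordered by decreasing singular value.

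Given $B$ and $B'$, let $Z_k\in\mathcal Z_k$ and $Z'_k\in\mathcal Z_k'$ be nearest points, at distances $\delta_k$ and $\delta_k'$. Let $E_k$ be the span of the first $\min(M_j,m)$ left singular vectors of $Z_j$ and of $Z'_j$, for all $j\le k$. Let $P_k$ be the orthogonal projection onto $E_k\ominus E_{k-1}$, where $E_{-1}=\{0\}$. Then $\sum_kP_k=I$ and $\operatorname{rank}P_k\le4M_k$. As $(B,B')$ varies, the triple $(P_k,Z_k,Z_k')$ takes at most $e^{C2^k}$ values.

Put $b_k=\|P_kZ_k\|$ and $b_k'=\|P_kZ_k'\|$, and define
\[
U^2=\sum_kM_k(b_k^2+b_k'^2),\qquad Y^2=\sum_k\bigl(\Gamma+M_k\delta_k^2+M_k\delta_k'^2\bigr).
\]
Lemma~\ref{lem:nets} gives
\begin{equation}\label{eq:Y}
Y^2\le C\varepsilon^{-2}\,\Gamma\log2m.
\end{equation}
Let $\varsigma_1\ge\varsigma_2\ge\cdots$ be the singular values of $B$, extended by zeros. For $k\ge1$, the projection $P_k$ annihilates the first $M_{k-1}$ left singular vectors of $Z_{k-1}$. Weyl's inequality then gives $\|P_kZ_{k-1}\|\le\varsigma_{M_{k-1}}+\delta_{k-1}$, and so $b_k\le\varsigma_{M_{k-1}}+2\delta_{k-1}+\delta_k$. Moreover,
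\[
\sum_{k\ge1}M_k\,\varsigma_{M_{k-1}}^2\le4\sum_{k\ge1}\ \sum_{M_{k-1}/2<j\le M_{k-1}}\varsigma_j^2\le4F^2.
\]
Using $b_0\le\sqrt\Gamma$ and the same estimates for $B'$, we obtain
\begin{equation}\label{eq:U}
U^2\le C\bigl(F^2+\varepsilon^{-2}\,\Gamma\log2m\bigr).
\end{equation}

\emph{Step 2: Bounds at each scale.} Let $t\ge t_0$, where $t_0\ge4$ is a large absolute constant. We claim that with probability at least $1-e^{-t^2/4}$, for all $B$, $B'$ and $k$,
\begin{align}
\|P_kZ_kg\|_2&\le2t\,b_k\sqrt{M_k},\label{eq:a}\\
\|P_k(B-Z_k)g\|_2&\le4t\bigl(\sqrt\Gamma+\delta_k\sqrt{M_k}\bigr),\label{eq:b}\\
|\langle P_kZ_kg,P_kZ_k'g'\rangle|&\le2t^2\,b_kb_k'\sqrt{2^kM_k},\label{eq:c}
\end{align}
and the primed versions of \eqref{eq:a} and \eqref{eq:b} hold as well.

Fix $k$ and one value of the triple $(P_k,Z_k,Z_k')$. The left side of \eqref{eq:a} has mean at most $2b_k\sqrt{M_k}$ and is $b_k$-Lipschitz in $g$. By \eqref{eq:conc}, inequality \eqref{eq:a} fails with probability at most $e^{-t^2M_k/2}$.

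For \eqref{eq:b}, let $y$ be a unit vector in the range of $P_k$, and consider
\[
\Psi_y(g)=\sup_{B\in\mathcal B}\frac{|\langle y,(B-Z_k)g\rangle|}{\sqrt\Gamma+\sqrt{M_k}\,\|B-Z_k\|}.
\]
This function is $M_k^{-1/2}$-Lipschitz. Its mean is at most $4$, by \eqref{eq:width} and $\|Z_k\|\le\sqrt\Gamma$. Thus $\Psi_y\le2t$ except with probability $e^{-t^2M_k/2}$. Applying this on a $\frac12$-net of the unit sphere of the range of $P_k$, with at most $5^{4M_k}$ points, gives \eqref{eq:b}.

Given $g'$, the inner product in \eqref{eq:c} is a centered Gaussian variable with standard deviation at most $b_k\|P_kZ_k'g'\|_2$. It exceeds $t2^{k/2}$ times this quantity in absolute value with probability at most $2e^{-t^22^k/2}$. Together with the primed version of \eqref{eq:a}, this gives \eqref{eq:c}.

Since $M_k\ge2^k$, the total failure probability is at most
\[
\sum_ke^{C2^k}\bigl(4\cdot5^{4M_k}e^{-t^2M_k/2}+2e^{-t^22^k/2}\bigr)\le e^{-t^2/4}.
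\]

\emph{Step 3: Summation.} Write $\langle Bg,B'g'\rangle=\sum_k\langle P_kBg,P_kB'g'\rangle$. In the $k$th term, substitute $B=Z_k+(B-Z_k)$, and likewise for $B'$. Use \eqref{eq:c} and $\sqrt{2^kM_k}\le\varepsilon M_k$ for the product of the two main parts. Use \eqref{eq:a}, \eqref{eq:b} and the Cauchy--Schwarz inequality for the other three products. This gives
\[
|\langle Bg,B'g'\rangle|\le Ct^2\bigl(\varepsilon U^2+UY+Y^2\bigr)\le Ct^2\bigl(\varepsilon U^2+\varepsilon^{-1}Y^2\bigr).
\]
By \eqref{eq:Y} and \eqref{eq:U}, the right side is at most $Ct^2(\varepsilon F^2+\varepsilon^{-3}\Gamma\log2m)$, uniformly in $B$ and $B'$. Integrating the tail bound in $t$ completes the proof.
\end{proof}

\end{document}
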